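\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\half}{\frac12}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wH}{\widehat H}
\newcommand{\bA}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bj}{\mathbf j}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]

\begin{document}
\title[Sharp well-posedness for MKG in 2D]{Sharp local well-posedness for the Maxwell-Klein-Gordon system in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to three boundary lines, the Sobolev and Fourier-Lebesgue spaces in which the planar Maxwell-Klein-Gordon system in Coulomb gauge has an analytic local flow. For a scalar field in $H^s$ and a potential in $H^l$ we reach the endpoint $s=\half$, for all $\frac14<l<\frac34$. In the spaces $\wH^{s,r}$ and $\wH^{l,r}$, $1<r\le2$, the threshold for the potential is $l>\frac3{2r}-\half$, which tends to the scaling exponent as $r\to1$. The condition on the scalar field is exactly $\wH^{s,r}\subset H^{1/2}$. If it fails, the problem is ill-posed in every gauge. So for the scalar field the gap to scaling equals $\half$ for all $r$. This answers a question of Pecher, and it corrects part of the range stated by him for $r<2$.
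\end{abstract}
\maketitle

\section{Introduction and main results}

\noindent We study the Maxwell-Klein-Gordon (MKG) system on $\R^{1+2}$,
\begin{align}
D^\mu D_\mu\phi&=m^2\phi,\label{1}\\
\partial^\nu F_{\mu\nu}&=j_\mu,\label{2}
\end{align}
for a complex field $\phi$ of mass $m>0$ and a real potential $A_\mu$. Here
$$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu,\qquad D_\mu=\partial_\mu+iA_\mu,\qquad j_\mu=\im(\phi\overline{D_\mu\phi}).$$
The metric is $\mathrm{diag}(-1,1,1)$, $\partial_0=\partial_t$ and $\Box=\partial_t^2-\Delta$.

We ask for which $(s,l)$ the Cauchy problem is locally well-posed (LWP) when $\phi$ has $s$ derivatives and the potential has $l$ derivatives. These are measured by
$$\|f\|_{\wH^{s,r}}=\|\jb\xi^s\widehat f\|_{L^p},\qquad 1<r\le2,\quad \tfrac1r+\tfrac1p=1,$$
so that $\wH^{s,2}=H^s$. The scaling exponent is $s_c=\frac2r-1$.

We first recall earlier work. In three dimensions Klainerman and Machedon \cite{KM} found the null structure in Coulomb gauge and constructed global solutions of finite energy. Machedon and Sterbenz \cite{MS} came arbitrarily close to scaling by means of a cancellation between the elliptic and the hyperbolic part of the potential. Pecher \cite{P2} studied Fourier-Lebesgue data in Lorenz gauge.

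In two dimensions and for $r=2$, Pecher \cite{P1} treated $s=\frac34+\epsilon$, $l=\frac14+\epsilon$ in Lorenz gauge. Czubak and Pikula \cite{CP} proved LWP in Coulomb gauge for $\half<s\le1$, $\frac14<l\le1$ and $\max(\frac32-2s,\frac s2-\frac18)<l<4s-\frac32$. The latest result known to us is due to Pecher \cite[Theorems 1.1 and 1.2]{P}. It states LWP in both gauges for $s-1\le l\le s$ and
\begin{equation}\label{old}
s>\tfrac{13}{8r}-\tfrac5{16},\quad l>\tfrac7{4r}-\tfrac58,\quad 2s-l>\tfrac3{2r},\quad 2l-s>\tfrac2r-\tfrac54 .
\end{equation}
He asks whether the gap to scaling disappears as $r\to1$. For the related Maxwell-Dirac system in 2D, D'Ancona and Selberg \cite{DS} proved well-posedness in the charge class, and Selberg and Tesfahun \cite{ST} proved ill-posedness below it. The charge class of MKG is $\phi\in H^{1/2}$.

In Coulomb gauge one has $-\Delta A_0=j_0$, so in the plane $A_0$ grows logarithmically if the total charge is not zero. To admit all data we first move the frequencies $|\xi|\le1$ of $A_0$ into the spatial potential. Corollary \ref{CorC} reverses this step. Let $\Pi$ be the projection onto these frequencies and $\cP$ the projection onto divergence-free fields. We put $\psi=D_0\phi$, so that $j_0=\im(\phi\overline\psi)$, and write $(A_1,A_2)=\bA+\ba$ with $\dv\bA=0$ and
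\begin{equation}\label{gauge}
A_0=-\Delta^{-1}(1-\Pi)j_0,\qquad \ba(t)=\int_0^t\nabla\Delta^{-1}\Pi j_0\,dt'.
\end{equation}
The evolution equations are
\begin{equation}\label{sys}
\begin{aligned}
\partial_t\phi&=\psi-iA_0\phi,\\
\partial_t\psi&=(\nabla+i\bA+i\ba)^2\phi-m^2\phi-iA_0\psi,\\
\Box\bA&=\cP\bj,\qquad \bj=\im(\phi\overline{\nabla\phi})-|\phi|^2(\bA+\ba).
\end{aligned}
\end{equation}
The data $(\phi,\psi,\bA,\partial_t\bA)(0)$ are taken in
$$\mathcal D^{s,l,r}=\wH^{s,r}\times\wH^{s-1,r}\times\wH^{l,r}\times\wH^{l-1,r},$$
where the last two components are real and divergence-free.

Let $\Lambda$ have the symbol $\jb\xi$, and put $\phi_\pm=\half(\phi\pm(i\Lambda)^{-1}\psi)$. We use the solution spaces of \cite{G,P}.

\begin{Def}
For $1\le r\le2$ the spaces $H^r_{s,b}$ and $X^r_{s,b,\pm}$ have the norms
$$\|\jb\xi^s\jb{|\tau|-|\xi|}^b\,\widehat u\|_{L^p_{\tau\xi}}\quad\text{and}\quad \|\jb\xi^s\jb{\tau\mp|\xi|}^b\,\widehat u\|_{L^p_{\tau\xi}} .$$
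The suffix $[0,T]$ denotes restriction in time, and $H^{s,b}=H^2_{s,b}$.
\end{Def}

Our thresholds are
$$s_*=\tfrac2r-\tfrac12,\qquad l_*=\tfrac3{2r}-\tfrac12 ,$$
and our assumptions are
\begin{gather}
s>s_*\,,\quad\text{or}\quad r=2\ \text{ and }\ s=\tfrac12,\label{S}\\
l>l_*\,,\qquad |s-l|\le1,\qquad 2s-l>l_*\,,\qquad 2l-s>l_*-\tfrac12.\label{L}
\end{gather}
Condition \eqref{S} is equivalent to $\wH^{s,r}\subset H^{1/2}$.

\begin{theorem}\label{T1}
Let $1<r\le2$ and assume \eqref{S} and \eqref{L}. There are $b,b_0>\frac1r$ and $l_0\in(l_*,l]$ with the following property. For each $R>0$ there is $T>0$ such that, for data of norm less than $R$ in $\mathcal D^{s,l,r}$, the system \eqref{gauge}, \eqref{sys} has a unique solution with
$$\phi_\pm\in X^r_{s,b,\pm}[0,T],\qquad \bA\in H^r_{l_0,b_0}[0,T].$$
It solves \eqref{1}, \eqref{2} in the sense of distributions, and
$$(\phi,\psi,\bA,\partial_t\bA)\in C^0([0,T],\mathcal D^{s,l,r}).$$
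In this space it is a real analytic function of the data. Regularity in $\mathcal D^{s+n,l+n,r}$, $n\in\mathbb N$, persists on $[0,T]$.
\end{theorem}

\begin{Cor}\label{CorC}
Suppose in addition that $r=2$, or that $|\xi|^{-2}\widehat{j_0}(0,\xi)$ is integrable near $\xi=0$. Then a gauge transformation gives a solution in the exact Coulomb gauge $\partial^kA_k=0$, with the same data and with $(\phi,D_0\phi,\bA,\partial_t\bA)\in C^0([0,T],\mathcal D^{s,l,r})$. It depends continuously on the data, where for $r<2$ the above $L^1$ norm is included in the topology.
\end{Cor}

The integrability condition holds if the Coulomb potential $A_0(0)$ lies in $H^1$, which is the setting of \cite{CP,P}. Our second theorem shows that the assumptions are sharp.

\begin{theorem}\label{T2}
Let $1<r\le2$.

\noindent(i) Suppose that \eqref{S} fails. There is $T_0>0$ such that for each $t_0\in(0,T_0]$ there are $H^\infty$ data $(\phi_0^n,0,0,0)$ with $\phi_0^n\to0$ in $\wH^{s,r}$, whose solutions are smooth on $[0,T_0]$, but for which $F^n_{12}(t_0)$ does not tend to $0$ in the sense of distributions.

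\noindent(ii) Suppose that, for some $T>0$, the second and third derivatives at the origin of the map from smooth data to $(\phi,\bA)$ are bounded from $\mathcal D^{s,l,r}$ to $C^0([0,T],\wH^{s,r}\times\wH^{l,r})$. Then \eqref{L} holds with $\ge$ in place of $>$.
\end{theorem}

\noindent{\bf Remarks:} 1. For $r=2$ the assumptions are $s\ge\half$, $l>\frac14$, $|s-l|\le1$, $2s-l>\frac14$ and $2l-s>-\frac14$. This contains the ranges of \cite{CP} and \cite[Theorem 1.1]{P}. The endpoint $s=\half$ is new, and the restrictions $l\le s$ and $2s-l>\frac34$ of \cite{P} are removed.

\noindent2. For $r<2$ we cover every pair of Pecher's range with $s>s_*$, and the bound $\frac7{4r}-\frac58$ for $l$ drops to $l_*$. In the limit $r\to1$ this replaces $\frac98$ by the scaling exponent $1$. For $\phi$, on the other hand, the gap is $s_*-s_c=\half$ for every $r$.

\noindent3. For each $r<2$ Pecher's range also contains pairs with $s\le s_*$. For these, continuous dependence is false by Theorem \ref{T2}(i). This applies to both gauges: $F_{12}$ is gauge invariant, and our data have $j_0(0)=0$, so they are admissible with $A_0(0)=0$, $\partial_t\phi(0)=0$. The discrepancy comes from interactions of two high frequencies with low frequency output. The elliptic estimates in \cite{P} use $H^s$ norms of $\phi$, which the $\wH^{s,r}$ norm does not control. Moreover, the product estimate
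$$\|uv\|_{H^r_{0,0}}\lesssim\|u\|_{H^r_{\alpha_1,b}}\|v\|_{H^r_{\alpha_2,b}}$$
of \cite[Lemma 3.4]{P} requires $\alpha_1+\alpha_2\ge\frac4r-2$, which exceeds the bound $\frac3{2r}$ given there if $r<\frac54$. To see this, let $u=\overline v$ be a free wave, cut off in time, whose data have Fourier transform $1_{|\xi|\sim N}$. Then $|\widehat{uv}|\gtrsim N^2$ near the origin. These objections do not concern the case $r=2$, and we use no result of \cite{P}.

\noindent4. We do not decide the three lines on which a strict inequality in \eqref{L} becomes an equality, and we prove no existence result in Lorenz gauge.

\medskip
We estimate the null forms by H\"older's inequality on intersections of cones, in the manner of \cite{FK,GN,GT}. As in \cite{P}, some estimates are interpolated between the extreme values of $r$. We use for $\phi$ the modulation exponent $b=\half+\frac1{2r}$, which appears for the potential in \cite{P} and, for $r=2$, goes back to Zhou \cite{Z}. The part of $\bA$ that is quadratic in $\phi$ is substituted into the equation for $\phi$. At $s=\half$ the bounds for this part and for $A_0$ both diverge logarithmically. We remove the divergence by the cancellation of Machedon and Sterbenz \cite{MS}, combined with a Schur test.

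\section{Preliminaries}

Frequencies $N,N_j,M\ge1$ are dyadic. $P_N$ is the sharp projection onto $N\le|\xi|<2N$, and $P_1$ the one onto $|\xi|<2$. The output frequency is $N_0$. We write $N_{\min}$ and $N_{\max}$ for the extremes of $N_0,N_1,N_2$, and $N_{12}=\min(N_1,N_2)$. Dyadic bounds can be summed if they gain a power of the largest frequency. They can also be summed, in $\ell^p$, if the output frequency is comparable to the largest input and they gain a power of the other inputs.

For a small $\epsilon>0$, depending on $r,s,l$, we put
\begin{equation}\label{par}
b_0=\tfrac1r+\epsilon,\qquad \gamma=\tfrac1{2p}-\epsilon,\qquad b=b_0+\gamma=1-\tfrac1{2p}.
\end{equation}
Then $\frac1r-\gamma=l_*+\epsilon$. For $\beta\ge0$ we have $X^r_{\sigma,\beta,\pm}\subset H^r_{\sigma,\beta}$ and $H^r_{\sigma,-\beta}\subset X^r_{\sigma,-\beta,\pm}$. Let
$$\mathcal I_\pm f=\int_0^te^{\pm i(t-t')\Lambda}f(t')\,dt',\qquad \cK=(2i\Lambda)^{-1}(\mathcal I_+-\mathcal I_-).$$
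Thus $\cK$ inverts $\Box+1$ with zero data, and $\partial_t\cK=\half(\mathcal I_++\mathcal I_-)$.

\begin{prop}[{\cite[Section 2]{G}}]\label{lin}
Let $1<r\le2$, $T\le1$ and $-\frac1p<\beta'\le0\le\beta\le1+\beta'$. Then
\begin{gather*}
\|e^{\pm it\Lambda}f\|_{X^r_{\sigma,\beta,\pm}[0,T]}\lesssim\|f\|_{\wH^{\sigma,r}},\\
\|\mathcal I_\pm f\|_{X^r_{\sigma,\beta,\pm}[0,T]}\lesssim T^{1+\beta'-\beta}\|f\|_{X^r_{\sigma,\beta',\pm}} .
\end{gather*}
If $\beta>\frac1r$, then $X^r_{\sigma,\beta,\pm}\subset C^0(\R,\wH^{\sigma,r})$.
\end{prop}

From $|e^{it\lambda}-1|/|\lambda|\lesssim\jb\lambda^{-1}$ for $|t|\le1$ and dominated convergence we also get
\begin{equation}\label{Y}
\|\mathcal I_\pm f\|_{C^0([0,1],\wH^{\sigma,r})}\lesssim\|\Lambda^\sigma f\|_Y,\qquad \|f\|_Y:=\|\jb{|\tau|-|\xi|}^{-1}\widehat f\|_{L^p_\xi L^1_\tau}.
\end{equation}

\begin{lemma}\label{sob}
We have $\wH^{s_1,r}\cdot\wH^{s_2,r}\subset\wH^{s_0,r}$ if $s_0\le\min(s_1,s_2)$, $s_0<s_1+s_2-\frac2r$ and $s_1+s_2>\frac4r-2$.
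\end{lemma}
\begin{proof}
In $\wH^{0,r}$ a dyadic piece of the product has the bound $N_{12}^{2/r}(N_0/N_{\max})^{2/p}$. This follows from $L^1*L^p\subset L^p$ if $N_0\sim N_{\max}$, and from $L^2*L^2\subset L^\infty$ otherwise. The assumptions allow us to sum.
\end{proof}

\begin{lemma}\label{str}
Let $r=2$ and $u=P_Nu$. Then $\|u\|_{L^4_tL^\infty_x}\lesssim N^{3/4}\|u\|_{H^{0,b_0}}$, and
$$\|P_{N_0}(uw)\|_{L^2_{tx}}\lesssim\min(N_0,N)^{1/2}N^{1/4}\|u\|_{H^{0,b_0}}\|w\|_{L^4_tL^2_x}.$$
\end{lemma}
\begin{proof}
Let $u_Q$ be the part of $u$ with frequencies in a square $Q$ of side $M\le N$. The improved Strichartz estimate of Klainerman and Tataru \cite{KT} reads
$$\|u_Q\|_{L^4_tL^\infty_x}\lesssim M^{1/2}N^{1/4}\|u_Q\|_{H^{0,b_0}} .$$
(For $N>1$ the localized wave kernel is $O(MN^{1/2}|t|^{-1/2})$ by van der Corput's lemma, and one applies the $TT^*$ argument and the transfer principle. For $N=1$ Bernstein's inequality suffices.) The choice $M=N$ gives both claims if $N_0\ge N$. If $N_0<N$, decompose $u$ and $w$ into squares of side $N_0$. Each square for $u$ interacts with $O(1)$ squares for $w$, and we sum by Cauchy-Schwarz.
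\end{proof}

\begin{lemma}\label{circ}
Let $\beta>1$ and $M\ge1$, and put $\Gamma=M^2\min(M,\jb\xi)^{-1/2}$. For all signs,
\begin{align}
\int_{|\eta|\le M}\jb{\tau\pm|\eta|\pm|\xi-\eta|}^{-\beta}d\eta&\lesssim\Gamma\,\big(\jb{|\tau|-|\xi|}^{-1/2}+M^{-1/2}\big),\label{c1}\\
\int_{|\eta|\le M}\jb{\tau\pm|\eta|\pm|\xi-\eta|}^{-1/2}d\eta&\lesssim\Gamma\log(2M).\label{c2}
\end{align}
\end{lemma}
\begin{proof}
After moving $\xi$ by $O(1)$ we may assume $|\xi|\ge1$. On the circle $\eta=\rho e^{i\theta}$ the variable $y=|\xi-\eta|$ runs between $y_\pm=|\rho\pm|\xi||$, and
$$|d\theta|=\frac{2y\,dy}{\sqrt{(y^2-y_-^2)(y_+^2-y^2)}}\lesssim\min(\rho,|\xi|)^{-1/2}\sum_\pm|y-y_\pm|^{-1/2}dy .$$
In \eqref{c2} the integral in $y$ is $O(\log(2M))$. In \eqref{c1} it is bounded by a sum of terms $\jb{\tau\pm|\xi|}^{-1/2}$ and $\jb{\tau\pm|\xi|\pm2\rho}^{-1/2}$. Now integrate in $\rho$, using $\rho\min(\rho,|\xi|)^{-1/2}\lesssim\Gamma/M$.
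\end{proof}

For $\xi_0=\xi_1+\xi_2$ let $d_1\le d_2\le d_3$ be the lengths of the three vectors. We define the normalized null symbol
$$q=\frac{|\xi_1\wedge\xi_2|}{d_1d_3}\le1 .$$
It is symmetric in the three sides of the triangle. We write $q(u_1,u_2)$ for the bilinear operator with symbol $q$, applied to $|\widehat{u_1}|$ and $|\widehat{u_2}|$.

\begin{lemma}\label{geo}
Restrict $\xi_j$ to the dyadic shell $N_j$, $j=0,1,2$.

\noindent(a) $|\xi_1\wedge\xi_2|/|\xi_i|\lesssim q\min_{j\ne i}N_j$ for each $i$.

\noindent(b) $q^2\lesssim\jb\Omega/N_{\min}$ for each $\Omega=\pm|\xi_0|\pm|\xi_1|\pm|\xi_2|$.

\noindent(c) For fixed $\xi_0$, an interval $I$ and a function $g\ge0$,
$$\int_{|\xi_1|\in I}q\;g(\pm|\xi_1|\pm|\xi_2|)\,d\xi_1\lesssim|I|\,\frac{N_{\max}}{N_0}\,\|g\|_{L^1\cap L^\infty}.$$
The same holds with the indices permuted.
\end{lemma}
\begin{proof}
(a) follows from $d_2\sim d_3$. Heron's formula gives $|\xi_1\wedge\xi_2|^2\lesssim d_1d_3^2(d_1+d_2-d_3)$, and $d_1+d_2-d_3\le|\Omega|$. This proves (b). For (c) we use $|\xi_1|,|\xi_2|$ as coordinates on either side of the line $\R\xi_0$. Their Jacobian is $|\xi_1\wedge\xi_2|/(|\xi_1||\xi_2|)$, so that
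$$q\,d\xi_1=d_2\,|\xi_0|^{-1}\,d|\xi_1|\,d|\xi_2| .$$
This settles $N_0>1$. If $N_0=1$, the domain of integration has area $O(|I|N_{\max})$.
\end{proof}

\section{MKG in Coulomb gauge}

We have $\phi=\phi_++\phi_-$ and $\psi=i\Lambda(\phi_+-\phi_-)$. The first two equations of \eqref{sys} become
\begin{equation}\label{first}
(\partial_t\mp i\Lambda)\phi_\pm=\mathcal E_\pm\pm\Lambda^{-1}(\bA\cdot\nabla\phi)\pm(2i\Lambda)^{-1}\mathcal R,
\end{equation}
where
\begin{align*}
\mathcal E_\pm&=-\tfrac i2\Big(A_0\phi\pm\Lambda^{-1}\big(A_0\Lambda(\phi_+-\phi_-)\big)\Big),\\
\mathcal R&=2i\ba\cdot\nabla\phi+i(\dv\ba)\phi-|\bA+\ba|^2\phi+(1-m^2)\phi .
\end{align*}
Let $\bA^{\rm lin}$ solve $(\Box+1)\bA^{\rm lin}=0$ with the data of $\bA$, and put $J=\cP\im(\phi\overline{\nabla\phi})$. The third equation becomes
\begin{equation}\label{G}
\bA=\bA^{\rm lin}+\cK J+G,\qquad G=\cK\big(\bA-\cP(|\phi|^2(\bA+\ba))\big).
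\end{equation}
We write $\|\phi\|_X=\sum_\pm\|\phi_\pm\|_{X^r_{s,b,\pm}}$. All estimates below are proved for the underlying multilinear expressions, so they also apply to differences.

We begin with the null forms.

\begin{lemma}\label{null}
Let $1\le r\le2$, $0\le\gamma'\le\frac1{2p}$ and $u_j=P_{N_j}u_j$. Then
$$\|P_{N_0}q(u_1,u_2)\|_{H^r_{0,-\gamma'}}\lesssim N_{\min}^{-\gamma'}N_{12}^{1/r}\Big(\frac{N_{\max}}{N_0}\Big)^{\frac2r-1}\prod_{j=1,2}\|u_j\|_{H^r_{0,b_0+\gamma'}} .$$
\end{lemma}
\begin{proof}
Put $L_j=\jb{|\tau_j|-|\xi_j|}$. Lemma \ref{geo}(b) gives $q^{1/p}\lesssim(L_0L_1L_2/N_{\min})^{\gamma'}$. It therefore suffices to treat $\gamma'=0$ with the symbol $q^{1/r}$. Assume $N_1\le N_2$, and restrict $|\xi_1|$ to an interval $I$. By H\"older's inequality the norm of the bilinear operator is at most
$$\sup_{\tau_0,\xi_0}\Big(\int_{|\xi_1|\in I}q\,(L_1L_2)^{-b_0r}\,d\tau_1d\xi_1\Big)^{1/r}\lesssim\Big(|I|\frac{N_{\max}}{N_0}\Big)^{1/r}.$$
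Here the integral in $\tau_1$ gives $\sum\jb{\tau_0\pm|\xi_1|\pm|\xi_2|}^{-b_0r}$, since $b_0r>1$, and then Lemma \ref{geo}(c) applies.

If $N_0\sim N_{\max}$, take $I=[0,2N_1]$. Otherwise split both factors into $O(N_1/N_0)$ annuli of width $N_0$. Only annuli at distance $O(N_0)$ interact, and each such pair has the bound $N_1^{1/r}$. Summation by H\"older's inequality costs $(N_1/N_0)^{1-2/p}$, and $1-\frac2p=\frac2r-1$.
\end{proof}

From now on $1<r\le2$ unless stated otherwise.

\begin{Cor}\label{Aphi}
Let $s\ge s_*$, $\sigma\ge s-1$ and $\dv\bA=0$. If $\gamma'\in\{0,\gamma\}$ and $\sigma>\frac1r-\gamma'$, then
$$\|\bA\cdot\nabla\phi\|_{H^r_{s-1,-\gamma}}\lesssim\|\bA\|_{H^r_{\sigma,b_0+\gamma'}}\|\phi\|_{H^r_{s,b}} .$$
\end{Cor}
\begin{proof}
Let $\bA$ and $\phi$ have the frequencies $N_1$ and $N_2$, and put $\nu=\frac1r-\gamma'<\sigma$. By Lemma \ref{geo}(a) the symbol is $O(q\min(N_0,N_2))$. Lemma \ref{null} gives the bounds
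\begin{align*}
&N_1^{\nu-\sigma}&&\text{if }N_1\ll N_2,\\
&N_1^{s-1-\sigma}N_2^{1-s+\nu}\lesssim N_2^{\nu-\sigma}&&\text{if }N_2\lesssim N_1\sim N_0,\\
&N_1^{\nu-\sigma}(N_0/N_1)^{s+1-\frac2r-\gamma'}&&\text{if }N_0\ll N_1\sim N_2 .
\end{align*}
The last exponent is at least $\half-\gamma'>0$, so all three can be summed.
\end{proof}

For the source $J$ we need better bounds when the output frequency is low.

\begin{lemma}\label{hh}
Let $u_j=P_{N_j}u_j$, $\|u_j\|_{H^r_{0,b}}\le1$ and $M\ll N_1\sim N_2\sim N$. Then
\begin{align}
\|P_Mq(u_1,u_2)\|_{H^r_{0,b_0-1}}&\lesssim M^{\frac1p+C\epsilon}(N^2/M)^{1-\frac2p},\label{hh1}\\
\|P_Mq(u_1,u_2)\|_{Y}&\lesssim M^{\frac1{2p}+C\epsilon}(N^2/M)^{1-\frac2p},\label{hh2}
\end{align}
where $C$ depends only on $r$.
\end{lemma}
\begin{proof}
We prove \eqref{hh1} with the weaker input norms $H^r_{0,b_0}$. For $r=1$, Lemma \ref{null} gives the bound $N^2/M$ in $H^1_{0,0}$. For $r=2$ we apply the same lemma with $\gamma'=0$ to $u_1$ and the dual function. This gives the bound $M^{1/2}$ in $H^{0,-1/2-\epsilon}$. Bernstein's inequality gives the bound $M$ in $H^{0,0}$. So we have the bound $M^{1/2+C\epsilon}$ in $H^{0,-1/2+p\epsilon/2}$. Interpolation between $r=1$ and $r=2$ yields \eqref{hh1}.

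For \eqref{hh2} split $\widehat{u_j}$ according to the sign of $\tau$, and put $f_{j,\lambda}(\xi)=|\widehat{u_j}(\lambda\pm|\xi|,\xi)|$. Since $b-\gamma>\frac1r$, we have $\int\jb\lambda^\gamma\|f_{j,\lambda}\|_{L^p}d\lambda\lesssim1$. By Minkowski's inequality it suffices to bound the operator
$$(f_1,f_2)\mapsto\int h\,f_1(\xi_1)f_2(\xi_2)\,d\xi_1,\qquad h=q\,\jb{\lambda+\Omega}^{-1},$$
from $L^p\times L^p$ to $L^p$ by $\jb\lambda^\gamma$ times the right side of \eqref{hh2}. Here $\Omega$ is as in Lemma \ref{geo}, and $\lambda$ is the sum of the two input modulations.

On $L^\infty$ the norm is at most $\sup_{\xi_0}\int h\,d\xi_1\lesssim N^2M^{-1}\log(2M)$. Indeed, Lemma \ref{geo}(c) applies where $|\lambda+\Omega|\le M$, and $h\le M^{-1}$ elsewhere. On $L^2$ the square of the norm is at most $\sup_{\xi_2}\int h^2d\xi_0$, by duality and Cauchy-Schwarz. Lemma \ref{geo}(b) gives
$$h^2\lesssim q\,(\jb\lambda/M)^{p\gamma}\jb{\lambda+\Omega}^{p\gamma-2},$$
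so that $\int h^2d\xi_0\lesssim M^{1-p\gamma}\jb\lambda^{p\gamma}$ by Lemma \ref{geo}(c). We interpolate and note that $\frac1p-\gamma=\frac1{2p}+\epsilon$.
\end{proof}

\begin{lemma}\label{J}
Assume \eqref{S} and \eqref{L}. Then $(\cK J,\partial_t\cK J)$ is bounded by $C\|\phi\|_X^2$ in $C^0([0,1],\wH^{l,r}\times\wH^{l-1,r})$. If $s>s_*$, the same bound holds for $\cK J$ in $H^r_{s,b_0}[0,1]$.
\end{lemma}
\begin{proof}
By Lemma \ref{geo}(a) the symbol of $J$ is $O(qN_{12})$. Let $\sigma=\max(s,l)$, so that $\sigma\le s+1$ and $\sigma<2s-l_*$. If $N_0\sim N_{\max}$, Lemma \ref{null} gives in $H^r_{\sigma-1,-\gamma}$ the summable bound
$$N_0^{\sigma-1-s}N_{12}^{1-s+l_*+\epsilon}\lesssim N_{12}^{\sigma-2s+l_*+\epsilon}.$$
By Proposition \ref{lin} this part satisfies both claims.

Now let $N_0=M\ll N_1\sim N_2\sim N$. By \eqref{hh2} the corresponding piece of $\Lambda^{l-1}J$ is bounded in $Y$ by
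$$M^{l-2s+l_*+C\epsilon}(M/N)^{2(s-s_*)}\,\|P_{N_1}\phi\|_{H^r_{s,b}}\|P_{N_2}\phi\|_{H^r_{s,b}} .$$
The sum over $N$ is geometric if $s>s_*$. If $r=2$ and $s=\half$, we use Cauchy-Schwarz instead. The sum over $M$ converges, and \eqref{Y} gives the first claim. In $H^r_{s-1,b_0-1}$, \eqref{hh1} gives the factor $M^{\frac1r-s+C\epsilon}(M/N)^{2(s-s_*)}$. This is summable for $s>s_*$, because $s_*\ge\frac1r$.
\end{proof}

Next come the products without null structure.

\begin{lemma}\label{prod}
Let $1\le r\le2$, $u_j=P_{N_j}u_j$, $\|u_j\|_{H^r_{0,b_0}}\le1$ and $N_1\le N_2\le N_3$. Put $\Theta=\max(1,N_2/N_0)^{\frac2r-\frac32}$. Then
\begin{align*}
\|P_{N_0}(u_2u_3)\|_{H^r_{0,0}}&\lesssim N_2^{\frac3{2r}}\,\Theta,\\
\|P_{N_0}(u_1u_2u_3)\|_{H^r_{0,0}}&\lesssim (N_1N_2)^{\frac3{2r}}\,\Theta\,\log(2N_1).
\end{align*}
\end{lemma}
\begin{proof}
By interpolation it suffices to consider $r=2$ and $r=1$. For $r=2$ apply Lemma \ref{str} with $u=u_2$, and with $w=u_3$ or $w=u_1u_3$.

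For $r=1$ we have $|\widehat{u_j}|\le\jb{|\tau|-|\xi|}^{-b_0}$ with $b_0>1$. After integration in the time frequencies, \eqref{c1} gives
$$|\widehat{u_2u_3}(\tau',\xi')|\lesssim N_2^2\min(N_2,\jb{\xi'})^{-1/2}\big(\jb{|\tau'|-|\xi'|}^{-1/2}+N_2^{-1/2}\big).$$
This contains the first claim. It also bounds the Fourier transform of $u_1u_2u_3$ at $(\tau,\xi)$ by a sum of terms
$$N_2^2\int_{|\xi_1|\le2N_1}\min(N_2,\jb{\xi'})^{-1/2}\big(\jb{\tau\pm|\xi_1|\pm|\xi'|}^{-1/2}+N_2^{-1/2}\big)\,d\xi_1,$$
where $\xi'=\xi-\xi_1$. We have to show that the integral is
$$O\big(N_1^{3/2}\min(N_0,N_2)^{-1/2}\log(2N_1)\big).$$
If $N_0\gg N_1$, then $|\xi'|\sim N_0$, and this follows from \eqref{c2}. If $N_0\lesssim N_1$, apply \eqref{c2} in the variable $\xi'$ to each shell $\jb{\xi'}\sim M\lesssim N_1$. The shell contributes $M^{3/2}\min(M,N_0)^{-1/2}\log(2N_1)$, and the sum over $M$ has the required size.
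\end{proof}

\begin{Cor}\label{cub}
Let $n\in\{2,3\}$, $\sigma\ge s_*$ and $\sigma-1\le s_j$ for $j=1,\dots,n$. Assume
$$\sigma-1<\sum_{j\in S}s_j-(|S|-1)\tfrac3{2r}$$
for each $S\subset\{1,\dots,n\}$ with $|S|\ge2$. Then
$$\|u_1\cdots u_n\|_{H^r_{\sigma-1,0}}\lesssim\prod_j\|u_j\|_{H^r_{s_j,b_0}}.$$
\end{Cor}
\begin{proof}
Let $n=3$ and order the frequencies as in Lemma \ref{prod}. Either $N_0\sim N_3$, or $N_0\ll N_2\sim N_3$. In both cases
$$N_0^{\sigma-1}\Theta\sim N_3^{\sigma-1}(N_0/N_3)^{\sigma-s_*}\lesssim N_3^{\sigma-1}.$$
So the dyadic bound is
$$N_3^{\sigma-1-s_3}N_2^{\frac3{2r}-s_2}N_1^{\frac3{2r}-s_1}\log(2N_1)\lesssim N_2^{-c}$$
with some $c>0$, and it can be summed. For $n=2$ omit the factors with $N_1$.
\end{proof}

We turn to the potentials in \eqref{gauge}.

\begin{lemma}\label{ell}
Assume \eqref{S}. On $[0,1]$ the field $\ba$ agrees with a function whose space-time Fourier transform is supported in $|\xi|\le1$ and has $L^1$ norm $O(\|\phi\|_X^2)$. If $s>s_*$, then $\|\mathcal E_\pm\|_{H^r_{s,0}}\lesssim\|\phi\|_X^3$.
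\end{lemma}
\begin{proof}
By H\"older's inequality, $\|\widehat{\phi_\pm}(\cdot,\xi)\|_{L^1_\tau\cap L^p_\tau}$ is the Fourier transform of an element of $\wH^{s,r}\subset H^{1/2}$ with norm $O(\|\phi\|_X)$. Hence $\|\widehat{j_0}(\cdot,\xi)\|_{L^1_\tau}\lesssim\|\phi\|_X^2$ for $|\xi|\le1$. The function $|\xi|^{-1}$ is integrable there. Moreover, for a smooth cutoff $\chi_0$ the Fourier transform of $\chi_0(t)\int_0^te^{it'\tau}dt'$ is bounded in $L^1$, uniformly in $\tau$. This proves the first claim.

Young's inequality in $\tau$ reduces the second claim to an estimate at fixed time. Since $s>s_*$, we can choose
$$\max(s,\tfrac2r)<\nu<\min(s+1,2s+1-\tfrac2r).$$
By Lemma \ref{sob} we have $\wH^{s,r}\cdot\wH^{s-1,r}\subset\wH^{\nu-2,r}$, so that $A_0\in\wH^{\nu,r}$. By the same lemma, multiplication by elements of $\wH^{\nu,r}$ is bounded on $\wH^{s,r}$ and on $\wH^{s-1,r}$.
\end{proof}

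At the endpoint the second claims of Lemmas \ref{J} and \ref{ell} are replaced by a joint estimate.

\begin{lemma}\label{end}
Let $r=2$, $s=\half$ and $l_1=\frac14+\frac1{160}$. Then
\begin{align}
\|\cK J\|_{H^{l_1,b_0}[0,1]}&\lesssim\|\phi\|_X^2,\label{e1}\\
\|\mathcal E_\pm\pm\Lambda^{-1}(\cK J\cdot\nabla\phi)\|_{X^2_{1/2,-\gamma,\pm}[0,1]}&\lesssim\|\phi\|_X^3.\label{e2}
\end{align}
\end{lemma}
\begin{proof}
Here $b=\frac34$ and $\gamma=\frac14-\epsilon$. Let $\|\phi\|_X=1$, $\delta=\frac1{10}$ and $\kappa=\frac1{40}$, so that $l_1=\frac14+\frac\kappa4$. The sources $j_0$ and $J$ at $(\tau,\xi)$ are sums over signs $\iota_1,\iota_2$ of integrals of
$$\widehat{\phi_{\iota_1}}(\tau_1,\eta+\xi)\,\overline{\widehat{\phi_{\iota_2}}(\tau_2,\eta)},\qquad\tau=\tau_1-\tau_2,$$
against the symbols
\begin{equation}\label{symb}
-\tfrac12\big(\iota_1\jb{\eta+\xi}+\iota_2\jb\eta\big)\qquad\text{and}\qquad-\cP(\xi)\eta ,
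\end{equation}
respectively. We denote the dyadic size of $\xi$ by $M$. For a large constant $C_0$ let
$$\mathcal B=\{|\xi|>C_0,\ |\eta|\ge|\xi|^{1+\delta}\}.$$
If $|\xi|\le C_0$, and also on $\mathcal B$, we have $\jb{\eta+\xi}\sim\jb\eta$. By Cauchy-Schwarz in $\eta$, these parts of the sources satisfy
\begin{equation}\label{sup}
\sup_\xi\|\widehat{j_0}(\cdot,\xi)\|_{L^1\cap L^2}+\sup_\xi\|\widehat J(\cdot,\xi)\|_{L^1\cap L^2}\lesssim1,
\end{equation}
even with absolute values inside the integrals.

\smallskip\noindent{\bf Step 1: the complement of $\mathcal B$.} The region $|\xi|\le C_0$ is covered by \eqref{sup}. In the rest of the complement both inputs have frequency $O(M^{1+\delta})$. For each of the $O(\log^2M)$ dyadic pieces, Lemmas \ref{prod} and \ref{null} give
$$\|P_Mj_0\|_{L^2_{tx}}\lesssim M^{\frac34(1+\delta)},\qquad\|P_MJ\|_{H^{0,-\gamma}}\lesssim M^{\half(1+\delta)-\gamma}.$$
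So this part of $A_0$ is bounded in $L^2_tH^{9/8}_x$. By Lemma \ref{sob} its contribution to $\mathcal E_\pm$ is bounded in $H^{1/2,0}$. The corresponding part of $\cK J$ is bounded in $H^{l_1,b}[0,1]$. Any divergence-free field with this bound is acceptable in \eqref{e1}, and also in \eqref{e2} by Corollary \ref{Aphi}.

\smallskip\noindent{\bf Step 2: the part of $J$ on $\mathcal B$ with $||\tau|-|\xi||<|\xi|^{1-\kappa}$.} We test it against a function $u_0=P_Mu_0$ with Fourier support in this region. Then
$$\|u_0\|_{H^{0,b}}\lesssim M^{(1-\kappa)(b-\gamma)}\|u_0\|_{H^{0,\gamma}}.$$
Apply Lemma \ref{null} with $\gamma'=\gamma$ to $u_0$ and one of the inputs, and sum over the input frequency by Cauchy-Schwarz. This gives
$$\|P_MJ\|_{H^{0,-\gamma}}\lesssim M^{\half-\gamma+(1-\kappa)(b-\gamma)}\le M^{\frac34-\frac\kappa2+2\epsilon}.$$
For $\epsilon<\kappa/8$ this part of $\cK J$ is again bounded in $H^{l_1,b}[0,1]$.

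\smallskip\noindent{\bf Step 3: the remaining potentials.} Let $A_0^\flat$ be the part of $A_0$ that comes from $\mathcal B$. Let $J^\flat$ be the part of $J$ that comes from $\mathcal B$ and from the set
$$\mathcal F=\{||\tau|-|\xi||\ge|\xi|^{1-\kappa}\}.$$
Define $\widehat{\bA^\flat}=\widehat{J^\flat}/(\jb\xi^2-\tau^2)$. On its support $|\jb\xi^2-\tau^2|\gtrsim M^{1-\kappa}(M+|\tau|)$. Thus \eqref{sup} gives
\begin{equation}\label{flat}
\|\widehat{A_0^\flat}(\cdot,\xi)\|_{L^1\cap L^2}+\|\widehat{\bA^\flat}(\cdot,\xi)\|_{L^1\cap L^2}\lesssim M^{-2+\kappa},
\end{equation}
and it shows that $(\bA^\flat,\partial_t\bA^\flat)(0)$ is bounded in $H^{1-2\kappa}\times H^{-2\kappa}$. The difference $\bA^\flat-\cK J^\flat$ solves $(\Box+1)u=0$ with these data, so it is bounded in $H^{l_1,b}[0,1]$. By \eqref{sup} we also have
$$\|P_M\bA^\flat\|_{H^{0,b_0}}\lesssim M^{-(1-\kappa)(1-b_0)} .$$
This completes the proof of \eqref{e1}. It remains to prove \eqref{e2} with $A_0^\flat$ and $\bA^\flat$ in place of $A_0$ and $\cK J$.

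Let these potentials act on $\widehat{\phi_{\iota_3}}(\tau_3,\zeta)$, and let $\iota_0$ be the sign of the equation. Suppose first that $|\zeta|<|\xi|^{1+\delta}$. Then $\zeta$ and the output have dyadic sizes $N,N_0\lesssim M^{1+\delta}$. By \eqref{flat} the potentials at frequency $M$ are $O(M^{-1+\kappa})$ in $L^4_tL^2_x$. Lemma \ref{str} gives, in $H^{1/2,0}$, the summable bound
$$M^{-1+\kappa}\Big(\frac{N_0}N+\frac N{N_0}\Big)^{1/2}\min(N_0,N)^{1/2}N^{1/4}\lesssim M^{-1+\kappa+\frac34(1+\delta)}=M^{-\frac3{20}} .$$

\smallskip\noindent{\bf Step 4: the cancellation.} Now let $|\eta|,|\zeta|\ge|\xi|^{1+\delta}$. By \eqref{symb} the trilinear expression has the symbol $i\jb\eta\,\mathfrak m$, where
\begin{multline*}
\mathfrak m=\frac{\iota_1\jb{\eta+\xi}+\iota_2\jb\eta}{4\jb\eta|\xi|^2}\Big(1+\iota_0\iota_3\frac{\jb\zeta}{\jb{\zeta+\xi}}\Big)\\
-\iota_0\,1_{\mathcal F}\,\frac{(\xi\wedge\eta)(\xi\wedge\zeta)}{\jb\eta\jb{\zeta+\xi}\,|\xi|^2(\jb\xi^2-\tau^2)} .
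\end{multline*}
In particular $|\mathfrak m|\lesssim M^{-2+\kappa}$. With $\tau_0=\tau+\tau_3$, the four modulations are
\begin{align*}
\lambda_1&=\tau_1-\iota_1|\eta+\xi|,&\lambda_2&=\tau_2-\iota_2|\eta|,\\
\lambda_3&=\tau_3-\iota_3|\zeta|,&\lambda_0&=\tau_0-\iota_0|\zeta+\xi|.
\end{align*}
Put $v'=\iota_2\eta/|\eta|$ and $v=\iota_3\zeta/|\zeta|$, and define
\begin{align*}
S_1&=\{|v-v'|\ge M^{-\delta/2},\ |(v-v')\cdot\xi|\le CM^{1-\delta}\},\\
S_2&=\{|\xi|-|v'\cdot\xi|\le CM^{1-\kappa}\}.
\end{align*}
We claim that
\begin{equation}\label{claim}
|\mathfrak m|\prod_{j=0}^3\jb{\lambda_j}^{-1/5}\lesssim h:=M^{-2+\kappa-\delta/2}+M^{-2+\kappa}1_{S_1}+M^{-2}1_{S_2}.
\end{equation}
This is clear if some $|\lambda_j|\ge M^{1-\delta}$. So assume that all $|\lambda_j|<M^{1-\delta}$.

If $\iota_1\ne\iota_2$, then $|\tau|\gtrsim M^{1+\delta}$, and the first numerator in $\mathfrak m$ is $O(M)$. Hence $|\mathfrak m|\lesssim M^{-2-\delta}$.

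If $\iota_1=\iota_2$, then $|\tau|\lesssim M$, which forces $\iota_0=\iota_3$. Expanding $|\eta+\xi|-|\eta|$ and $|\zeta+\xi|-|\zeta|$, we find
\begin{equation}\label{tau}
\tau=v'\cdot\xi+O(M^{1-\delta})=v\cdot\xi+O(M^{1-\delta}).
\end{equation}
Outside $\mathcal F$ we are therefore in $S_2$, and $|\mathfrak m|\lesssim M^{-2}$ there. If $|v-v'|\ge M^{-\delta/2}$, we are in $S_1$. In the remaining case
$$\mathfrak m=\frac{\iota_1}{|\xi|^2}\cdot\frac{\jb\xi^2-\tau^2-(\xi\wedge v')(\xi\wedge v)}{\jb\xi^2-\tau^2}+O(M^{-2+\kappa-\delta}).$$
By \eqref{tau} we have $\jb\xi^2-\tau^2=(\xi\wedge v')^2+O(M^{2-\delta})$. So the numerator equals
$$(\xi\wedge v')\big(\xi\wedge(v'-v)\big)+O(M^{2-\delta})=O(M^{2-\delta/2}),$$
while the denominator has modulus $\gtrsim M^{2-\kappa}$. This proves \eqref{claim}.

For fixed $\eta,\zeta$ the set $S_1$ is empty or lies in a strip of width $O(M^{1-\delta/2})$. The set $S_2$ lies in two sectors of angle $O(M^{-\kappa/2})$. Hence
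\begin{equation}\label{schur}
\int_{|\xi|\sim M}h\,d\xi\lesssim M^{\kappa-\delta/2}+M^{-\kappa/2}\lesssim M^{-1/80}.
\end{equation}
The same bound holds if $\eta+\xi$ and $\zeta+\xi$ are held fixed instead, because $v$ and $v'$ then vary only by $O(M^{-\delta})$.

Finally, we pair the trilinear expression with a unit vector of $X^2_{-1/2,\gamma,\iota_0}$. The spatial weights cancel the factor $\jb\eta$, since $\jb{\eta+\xi}\sim\jb\eta$ and $\jb{\zeta+\xi}\sim\jb\zeta$. The weights $\jb{\lambda_j}^{1/5}$ are admissible, since $b-\frac15>\half$ and $\gamma\ge\frac15$. We use \eqref{claim} and integrate out the time frequencies, placing the factors $1,2$ in $L^1_\tau$ and the factors $3,0$ in $L^2_\tau$. What remains is
$$\int h\,f_1(\eta+\xi)f_2(\eta)f_3(\zeta)f_0(\zeta+\xi)\,d\xi\,d\eta\,d\zeta,\qquad\|f_j\|_{L^2}\lesssim1 .$$
By Cauchy-Schwarz this is at most $(\int hf_2^2f_3^2)^{1/2}(\int hf_1^2f_0^2)^{1/2}$. The two versions of \eqref{schur} bound it by $CM^{-1/80}$, and we sum over $M$.
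\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $s>s_*$, let $l_0=\min(s,l)$ and $k=\max(s,l)$. At the endpoint let $l_0=\min(l,l_1)$ and $k=\frac34$. In both cases $k\ge\max(s,l)$ and $k>\frac1r$, and
\begin{gather*}
l_0>l_*,\qquad 2l_0-s>\tfrac3{2r}-1,\qquad k-1\le l_0\le s,\\
k-1<s+l_0-\tfrac3{2r},\qquad k-1<2s+l_0-\tfrac3r .
\end{gather*}
These follow from \eqref{S} and \eqref{L} by checking the cases $l\le s$, $l>s$ and the endpoint. By Corollary \ref{cub}, if $\bA\in H^r_{l_0,b_0}$, then
\begin{equation}\label{rem}
|\bA|^2\phi,\ \bA\phi\in H^r_{s-1,0}\,,\qquad|\phi|^2\bA,\ |\phi|^2,\ \bA\in H^r_{k-1,0}\,,
\end{equation}
with multilinear bounds.

\emph{Existence.} We solve the integral form of \eqref{first}, together with \eqref{G}, for
$$(\phi_+,\phi_-,G)\in X^r_{s,b,+}[0,T]\times X^r_{s,b,-}[0,T]\times H^r_{k,b_0}[0,T],$$
where $G$ is real and divergence-free. The potentials $A_0$, $\ba$ and $\bA$ are regarded as functions of these unknowns. Their values on $[0,T]$ do not depend on how the unknowns are extended. By Lemma \ref{J} or \eqref{e1}, $\bA$ is bounded in $H^r_{l_0,b_0}[0,T]$. By Lemma \ref{ell} and Young's inequality, multiplication by $\ba$ or $\dv\ba$ is bounded on every $H^r_{\sigma,0}[0,T]$. So \eqref{rem} bounds $\mathcal R$ in $H^r_{s-1,0}[0,T]$ and the source of $G$ in $H^r_{k-1,0}[0,T]$.

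Corollary \ref{Aphi} applies to $\bA^{\rm lin}\cdot\nabla\phi$ with $\gamma'=\gamma$, and to $G\cdot\nabla\phi$ with $\gamma'=0$. If $s>s_*$, it applies to $\cK J\cdot\nabla\phi$ with $\gamma'=0$ by Lemma \ref{J}, and Lemma \ref{ell} bounds $\mathcal E_\pm$. At the endpoint these two terms are bounded together by \eqref{e2}. Hence the right side of \eqref{first} is bounded in $X^r_{s,-\gamma,\pm}[0,T]$.

We have $1-\gamma-b=\epsilon$ and $1-b_0\ge\epsilon$, so Proposition \ref{lin} supplies a factor $T^\epsilon$ in both equations. For small $T=T(R)$ we obtain a contraction on a ball. It is a finite sum of bounded multilinear maps of the data and the unknowns, so the fixed point is analytic in the data. Continuity in $\mathcal D^{s,l,r}$ follows from Proposition \ref{lin}, Lemma \ref{J} and $k\ge l$.

\emph{Uniqueness.} For any solution in the stated class, \eqref{rem} shows that $G\in H^r_{k,b_0}[0,T]$. So the solution is a fixed point, and on a short interval it agrees with the one constructed above. The argument can be restarted at any time $t_1$ up to which the two agree. This only adds to $\ba$ the constant term $\ba(t_1)$, whose Fourier transform is integrable and supported in the unit disc.

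\emph{Higher regularity.} For data in $\mathcal D^{s+n,l+n,r}$, translation in $x$ is a $C^n$ map from $\R^2$ to $\mathcal D^{s,l,r}$. The solution map is analytic and commutes with translations. So the solution has $n$ additional spatial derivatives.

\emph{The MKG equations.} The first two equations of \eqref{sys} are \eqref{1}. For smooth solutions they imply $\partial_tj_0=\dv\bj$. Then \eqref{gauge} and \eqref{sys} give
\begin{align*}
\partial^\nu F_{0\nu}&=\partial_t\dv\ba-\Delta A_0=j_0,\\
(\partial^\nu F_{i\nu})_{i=1,2}&=\Box\bA+\partial_t^2\ba-\nabla\partial_tA_0=\cP\bj+\nabla\Delta^{-1}\partial_tj_0=\bj .
\end{align*}
For general data we approximate by smooth data. All terms converge in distributions by \eqref{rem} and the continuous dependence of $(\phi,\psi)$ in $C^0([0,T],H^{1/2}\times H^{-1/2})$, which also gives convergence of $A_0$ in $C^0([0,T],H^{3/4})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorC}]
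Let $V$ be real with $\nabla V=\nabla\Delta^{-1}\Pi j_0(0)$. Since $\partial_tj_0=\dv\bj$, we have $\ba=\nabla\chi$, where
$$\chi=tV+\int_0^t(t-t')\,\Delta^{-1}\dv\Pi\bj\,dt'.$$
The fields $(e^{i\chi}\phi,A_0-\partial_t\chi,\bA)$ solve MKG in Coulomb gauge, with the same data and with covariant time derivative $e^{i\chi}\psi$. We have $\phi\in H^{1/2}\subset L^4$, $\bA\in L^2$ and $\ba\in L^\infty$, so $\widehat\bj$ is bounded on $|\xi|\le1$. Thus $\chi-tV$ has an integrable Fourier transform, supported in the unit disc and continuous in $t$ and in the data.

If $|\xi|^{-2}\widehat{j_0}(0)$ is integrable near $0$, we can choose $V$ of the same kind. The power series of $e^{i\chi}$ then converges in the multiplier norm of every $\wH^{\sigma,r}$.

If $r=2$, normalize $V(0)=0$. All spatial derivatives of $e^{i\chi}$ are bounded, and they depend continuously on $t$ and on the data, locally uniformly in $x$. So multiplication by $e^{i\chi}$ is bounded and strongly continuous on every $H^\sigma$.
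\end{proof}

\section{MKG outside the admissible range}

Put $E(\eta)=(m^2+|\eta|^2)^{1/2}$. Let $u$ and $w$ solve $(\Box+m^2)u=0$ and $\Box w=0$ with the data of $\phi$ and $\bA$, respectively. The potentials $A_0$ and $\ba$ are at least quadratic in the scalar data. So the quadratic terms in the Taylor expansion of the solution have zero data and satisfy
\begin{equation}\label{tay2}
(\Box+m^2)\phi^{(2)}=2iw\cdot\nabla u,\qquad\Box\bA^{(2)}=\cP\im(u\overline{\nabla u}).
\end{equation}
The part of the cubic term of $\phi$ that is quadratic in $w$ satisfies
\begin{equation}\label{tay3}
(\Box+m^2)\phi^{(3)}=2iw\cdot\nabla\phi^{(2)}-|w|^2u .
\end{equation}
For part (i) of Theorem \ref{T2} we follow the scheme of Bejenaru and Tao \cite{BT}: the higher order terms are controlled in a space where the problem is well-posed. Here this space is provided by the endpoint case of Theorem \ref{T1}.

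\begin{proof}[Proof of Theorem \ref{T2}(i)]
For small $\alpha>0$ and large $N$ define $\phi_0$ by
$$\widehat{\phi_0}(\eta)=f(\eta)=\alpha(\log N)^{-1/2}|\eta|^{-3/2}\,1_{\{N\le|\eta|\le N^2,\ |\arg\eta|\le1/10\}} .$$
Then $\phi_0\in H^\infty$ and $\|\phi_0\|_{H^{1/2}}\sim\alpha$, while
$$\|\phi_0\|_{\wH^{s,r}}\sim\alpha(\log N)^{-1/2}\Big(\int_N^{N^2}\rho^{p(s-s_*)}\frac{d\rho}\rho\Big)^{1/p}.$$
As $N\to\infty$ this tends to $0$ if $s<s_*$, and also if $s=s_*$ and $p>2$.

We apply Theorem \ref{T1} with $r=2$ and $s=l=\half$ to the data $(\phi_0,0,0,0)$. The solutions are smooth on a common interval $[0,T_0]$, where we may take $T_0\le\half$. By analyticity,
$$F_{12}=B+O(\alpha^3)\quad\text{in }C^0([0,T_0],H^{-1/2}),\qquad B=\operatorname{curl}\bA^{(2)},$$
uniformly in $N$. By \eqref{tay2}, $i\widehat B(t,\xi)$ is a positive constant multiple of
$$\int_0^t\frac{\sin((t-t')|\xi|)}{|\xi|}\int(\xi\wedge\eta)\big(\cos(t'\omega_-)+\cos(t'\omega_+)\big)f(\eta+\xi)f(\eta)\,d\eta\,dt',$$
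where $\omega_\pm=E(\eta+\xi)\pm E(\eta)$.

Let $\xi$ lie in the disc of radius $\frac1{10}$ about $(0,-1)$. On the support of the integrand we have $\xi\wedge\eta\ge\half|\eta|$, $\cos(t'\omega_-)\ge\half$ and $\omega_+\ge N$. For large $N$ we also have $\int|\eta|f(\eta+\xi)f(\eta)\,d\eta\sim\alpha^2$. Integrating the term with $\omega_+$ by parts in $t'$, we obtain
$$i\widehat B(t_0,\xi)\ge\alpha^2(ct_0^2-C/N).$$
Test $F_{12}(t_0)$ against a fixed Schwartz function whose Fourier transform is a nonnegative bump in this disc. For large $N$ the result has modulus at least $c'\alpha^2t_0^2-C\alpha^3$. We fix $\alpha\ll t_0^2$ and let $N\to\infty$. Then $F_{12}(t_0)$ is bounded in $H^{-1/2}$ and does not tend weakly to $0$. So it does not tend to $0$ in distributions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
For sets $U,W\subset\R^2$ we take
$$\widehat u=e^{itE(\xi)}1_U(\xi),\qquad\widehat w=\frac{i\xi^\perp}{|\xi|}\big(e^{it|\xi|}1_W(\xi)+e^{-it|\xi|}1_W(-\xi)\big).$$
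The field $w$ is real and divergence-free. With a small constant $c$ let
$$Q=\{|\xi_1-N|\le cN,\ |\xi_2|\le cN^{1/2}\},\qquad Q'=Q+(2N,N^{1/2}).$$
Let $Z$ and $Z'$ be the discs of radius $c$ about $(0,1)$ and $(N,0)$. We have $\|1_Q\|_{L^p}\sim N^{3/(2p)}$ and $l_*=1-\frac3{2p}$.

In each example below we evaluate the output where $|\xi|\sim N$. There the source is a superposition of oscillations $e^{it(|\xi|+O(1))}$ whose amplitudes have the same argument. By Duhamel's formula, for a small fixed $t>0$ and large $N$, the solution has modulus comparable to $N^{-1}$ times the total amplitude.

\smallskip\noindent1. Let $W=Q$ and $U=Q'$. The null symbol has a fixed sign and size $N^{1/2}$. So $|\widehat{\phi^{(2)}}|\sim N^{-1}N^{1/2}N^{3/2}=N$ on a rectangle about $(4N,N^{1/2})$ of dimensions comparable to those of $Q$. Hence $N^{s+1+\frac3{2p}}\lesssim N^{s+l+\frac3p}$, that is, $l\ge l_*$.

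\noindent2. Let $U=Q\cup Q'$. In the same way $|\widehat{\bA^{(2)}}|\sim N$ on such a rectangle about $(2N,N^{1/2})$. Hence $N^{l+1+\frac3{2p}}\lesssim N^{2s+\frac3p}$, that is, $2s-l\ge l_*$.

\noindent3. Let $W=Z'$ and $U=Z$. Then $|\widehat{\phi^{(2)}}|\sim N^{-1}$ near $(N,1)$, so that $s-1\le l$.

\noindent4. Consider the part of $\bA^{(2)}$ that is bilinear in the waves with $U=Z$ and $U=Z'$. Its Fourier transform has modulus $\sim N^{-1}$ near $(N,-1)$, so that $l-1\le s$.

\noindent5. Let $W=Q$ and $U=Z$. On a rectangle about $(2N,0)$ of dimensions comparable to those of $Q$, the term $|w|^2u$ in \eqref{tay3} has total amplitude $\sim N^{3/2}$. The function $\widehat{\phi^{(2)}}$ is $O(N^{-1})$ and is supported in $\pm Q+Z$, where the null symbol is $O(N^{1/2})$. So the other term in \eqref{tay3} has total amplitude $O(N)$. Thus $|\widehat{\phi^{(3)}}|\sim N^{1/2}$ on the rectangle. Hence $N^{s+\half+\frac3{2p}}\lesssim N^{2l+\frac3p}$, that is, $2l-s\ge l_*-\half$.
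\end{proof}

\end{document}
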